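\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FB}{\mathbf{FB}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{F}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\co}{\mathrm{H}}
\newcommand{\locoh}[1]{\mathrm{H}^{#1}_{\mathfrak m}}
\newcommand{\cofi}[1]{\mathrm{H}_{#1}^{\FI}}
\newcommand{\cl}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
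\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\title{Regularity of $\FI$-modules with given local and stable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $\FI$-module of local degree $\leq c$ and stable degree $\leq g$, with arbitrary coefficients, has regularity at most $\max\{c,g\}+O(\min\{c,g\}^{2/3})$. The leading term is optimal. When small primes are invertible we find the best bound for all $c,g\geq0$: it is the largest $r$ with $(r-c)(r-g)\leq r$. We also determine, over the integers, the best bound on the degree of each higher local cohomology module in terms of the stable degree.
\end{abstract}

\tableofcontents

\section{Introduction}

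Church--Miller--Nagpal--Reinhold \cite{cmnr} showed that the local degree and the stable degree of an $\FI$-module can be followed through spectral sequences. To get stable ranges, one then has to convert these two invariants into a bound on the regularity. The best conversion we know of is due to Bahran \cite[Theorem C]{bahran}. We improve it in three steps.
\begin{enumerate}
\item For arbitrary coefficients, \textbf{Theorem \ref{general}} bounds the regularity with the optimal leading term.
\item Away from small primes, and for arbitrary coefficients when the two degrees are far apart, \textbf{Theorem \ref{exact}} gives the optimal bound.
\item \textbf{Theorem \ref{local}} gives the optimal bound on the higher local cohomology, which improves the main input of Bahran's theorem.
\end{enumerate}
The resulting stable ranges are in \textbf{Corollary \ref{ranges}}. Remark \ref{open} says what is left open.

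\paragraph{Notation.} We use the conventions of \cite{bahran}. An $\FI$-module is a functor from finite sets and injections to abelian groups. Its degree $\deg V$ is the largest $n$ with $V_n\neq0$, and $\deg 0=-1$. With $\cofi{i}$ denoting $\FI$-homology, put
\[
t_i(V):=\deg\cofi{i}(V),\qquad \reg(V):=\max\{t_i(V)-i: i\geq1\}.
\]
The module $V$ is \textbf{presented in finite degrees} if $t_0(V),t_1(V)<\infty$.

\paragraph{Local and stable degrees.} Let $\locoh{j}$ be the right derived functors of the functor taking the torsion submodule, and put $h^j(V):=\deg\locoh{j}(V)$. The \textbf{local degree} of $V$ is $\max_j h^j(V)$. Let $\Delta V$ be the cokernel of the natural map from $V$ to its shift. The \textbf{stable degree} $\delta(V)$ is the least $n\geq-1$ for which $\Delta^{n+1}V$ is torsion.

We write $\cl(c,g)$ for the class of $\FI$-modules presented in finite degrees with local degree $\leq c$ and stable degree $\leq g$. By \cite[Theorem 2.6]{bahran}, this is the class described by the standing hypothesis of that paper. The cases $c=-1$ and $g=-1$ are settled there, so \emph{we assume $c,g\geq0$ throughout}.

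\subsection{Bounds for the regularity}

\begin{thmx}\label{general}
Let $V\in\cl(c,g)$ and $r=\reg(V)$. Then:
\begin{enumerate}
\item $r\leq\max\{c+1,\ g+1,\ \floor{(2c+2g+4)/3}\}$.
\item If $r>c$, then $(r-c)^2(r-g-1)\leq18c^2$.
\item $r\leq\max\{c,g\}+1+5\min\{c,g\}^{2/3}$.
\end{enumerate}
\end{thmx}

For the exact result, define
\[
\rho(c,g):=\max\{r\in\zz:(r-c)(r-g)\leq r\}
=\left\lfloor\frac{c+g+1+\sqrt{(c+g+1)^2-4cg}}{2}\right\rfloor .
\]
It lies between $\max\{c,g\}+1$ and $\max\{c,g\}+1+\sqrt{\min\{c,g\}}$.

\begin{thmx}\label{exact}
Write $\rho=\rho(c,g)$. A module $V\in\cl(c,g)$ satisfies $\reg(V)\leq\rho$ in each of the following cases:
\begin{enumerate}
\item $V$ is defined over a ring in which $(\rho-c+1)!$ is invertible.
\item $\max\{c,g\}\geq2\min\{c,g\}-4$.
\end{enumerate}
Moreover, for all $c,g\geq0$ there is a finitely generated $\mathbf R(c,g)\in\cl(c,g)$, defined over $\qq$, with $t_i(\mathbf R(c,g))=\rho+i$ for all $i\geq0$.
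\end{thmx}

In particular, the largest regularity in $\cl(c,g)$ is $\max\{c,g\}+O(\min\{c,g\}^{2/3})$.

\begin{rem}
The bound of \cite[Theorem C]{bahran} is $c+1$ for $g\leq\ceil{c/2}$, where it is sharp, and
\[
g+\floor{c/2}+1\quad\text{for } g>\ceil{c/2},
\]
where it is shown to be sharp if $c=2g-2$. Part (1) of Theorem \ref{general} is never weaker, and it is strictly stronger whenever $2\leq c\leq2g-6$. On the diagonal $c=g$, Bahran's bound is $\floor{3g/2}+1$. Theorem \ref{general} gives $g+O(g^{2/3})$, and $\rho(g,g)=g+\sqrt g+O(1)$.
\end{rem}

\begin{rem}[What remains open]\label{open}
We conjecture that $\reg(V)\leq\rho(c,g)$ for every $V\in\cl(c,g)$. We have not proved this when $\max\{c,g\}<2\min\{c,g\}-4$ and some prime $p\leq\rho-c+1$ is not invertible. The smallest such case is $c=g=5$, where our theorems show that the largest regularity is $7$ or $8$.
\end{rem}

\subsection{Bounds for the local cohomology}

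\begin{thmx}\label{local}
For integers $2\leq j\leq g+1$, the largest value of $h^j(V)$ over all $\FI$-modules $V$ presented in finite degrees with $\delta(V)\leq g$ is
\[
\max\{2g-3j+4,\ g-j+1\}.
\]
\end{thmx}

\begin{rem}
The earlier bound is $2g-2j+2$ \cite[Theorem 2.10]{cmnr}. It is the one used in \cite{bahran} and in the more recent \cite{bahran-ss}. Theorem \ref{local} is strictly better for $3\leq j\leq g$. We prove it by reducing to the homology of chessboard complexes, whose exact connectivity is known by \cite{blvz,sw}.
\end{rem}

\subsection{Stable ranges}

\begin{corx}\label{ranges}
Let $V\in\cl(c,g)$, and let $R\geq g$ be an integer with $\reg(V)\leq R$, such as a bound from Theorem \ref{general} or \ref{exact}. Then the natural map
\[
\colim_{S\subseteq\{1,\dots,n\},\ |S|\leq N}V_S\longrightarrow V_n
\]
is surjective for $N\geq R$ and bijective for $N\geq R+1$, for every $n$. In the notation of \cite{bahran}, $V$ has stable ranges
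\[
\preccurlyeq\big(R,\ R+1,\ \max\{c+1,2g-1\},\ c,\ g,\ \max\{c+1,2g\}\big).
\]
For $R=\rho(c,g)$, the first two entries are sharp for $\mathbf R(c,g)$.
\end{corx}

\paragraph{Method and earlier work.} Apart from part (1) of Theorem \ref{general} and its consequence Theorem \ref{exact}(2), the regularity bounds come from a duality argument. From $V$ we build a complex of induced modules whose cohomology vanishes in a range and which contains a certain module $L(D)$, where $D$ is a simple representation of a symmetric group. This is impossible if $L(D)$ is, up to torsion, a quotient of a module with a short coresolution by induced modules of low degree. Section \ref{sec-covers} constructs such modules.

The dual complex is an integral form of the Fourier transform of Sam--Snowden \cite[\S6]{ss}, and its filtration is related to the spectral sequence of Nagpal--Sam--Snowden \cite{nss}. The products of transpositions that define $L(D)$ go back to Church--Ellenberg \cite{ce}. The modules $L(D)$ represent the simple $\FI$-modules modulo torsion, which were classified by Sam--Snowden and Nagpal; see \cite[Proposition 2.7]{nsy}. Divided powers were brought into the subject by Nagpal--Snowden \cite{ns}, and total complexes of cubes of free $\FI$-modules appear in Arro's $\FI$-calculus \cite{arro}.

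In characteristic zero, the local cohomology of the simple objects is computed in \cite[\S7]{ss}, and Theorem \ref{exact} for finitely generated modules over $\qq$ can also be derived from that computation. We have not found the formula for $\rho$ in the literature. That derivation does not extend to $\zz$, because torsion makes the individual $h^j$ larger.

\section{$\FI$-modules}

\subsection{Preliminaries}

For an $\FB$-module $W$, the \textbf{induced} module $M(W)$ has $M(W)_T=\bigoplus_{S\subseteq T}W_S$. We regard an $\sym n$-module as an $\FB$-module in degree $n$. The functor $M$ is exact and left adjoint to restriction. A module is \textbf{semi-induced} if it has a finite filtration with induced quotients. All induced and semi-induced modules below are generated in finite degrees.

\begin{thm}[{\cite[Theorem 2.3, Proposition 2.9, Theorem 2.10]{cmnr}; see also \cite[Theorem 2.11]{bahran}}]\label{structure}
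The modules presented in finite degrees are closed under kernels and cokernels. Among them the following hold.
\begin{enumerate}
\item In a short exact sequence, $\delta$ of the middle term is the maximum of $\delta$ of the outer terms. We have $\delta\leq t_0$. For semi-induced modules, $\delta=t_0$ and $\cofi{i}=0$ for $i\geq1$.
\item If $\delta(V)\leq g$, there is a complex $0\to V=I^0\to I^1\to\dots\to I^{g+1}\to0$, exact in large degrees, with $I^j$ semi-induced and generated in degrees $\leq g+1-j$ for $j\geq1$.
\item If a bounded complex $0\to I^0\to I^1\to\cdots$ is exact in large degrees and $I^j$ is semi-induced for $j\geq1$, then $\co^j(I^\star)\cong\locoh{j}(I^0)$ for all $j$.
\end{enumerate}
\end{thm}

Let $V$ be presented in finite degrees. If its local cohomology vanishes, then $V$ is semi-induced and $\reg(V)=-2$ \cite[Theorem 2.4]{bahran}. Otherwise put
\[
r(V):=\max\{n+j:\locoh{j}(V)_n\neq0\}.
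\]
We shall use the inequalities
\begin{equation}\label{known}
\reg(V)\leq r(V),\qquad t_0(V)\leq\max\{t_1(V)-1,\ \delta(V)\}
\end{equation}
from \cite[Corollary 4.15]{ramos} and \cite[Corollary 2.10]{bahran}. The first is in fact an equality \cite{nss}.

Write $\mathcal D$ for the derived category of all $\FI$-modules.

\begin{lem}\label{vanish}
Let $Z$ be a bounded complex of induced modules.
\begin{enumerate}
\item $\Hom_{\mathcal D}(T,Z)=0$ for every bounded complex $T$ with torsion cohomology.
\item If $A$ is an $\sym m$-module and $\co^i(Z)_m=0$ for all $i\leq k$, then $\Hom_{\mathcal D}(M(A)[-k],Z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), it suffices to show that $\operatorname{Ext}^*(T,M(W))=0$ for a torsion module $T$. Let $J$ be an injective resolution of $M(W)$. The complex $\locoh0(J)$ consists of injective objects of the category of torsion modules, and it is acyclic by Theorem \ref{structure}(3). Hence it is contractible, and $\Hom(T,J)=\Hom(T,\locoh0(J))$ is acyclic.

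For (2), the functor $M$ and evaluation in degree $m$ are adjoint and exact. So the group equals $\Hom(A[-k],Z_m)$ in the derived category of $\zz\sym m$, which is zero.
\end{proof}

\paragraph{The product $\odot$.} Over a field $\kk$, let $\odot$ be the Day convolution of $\FI$-modules with respect to disjoint union. It is symmetric and right exact in each variable, and
\[
(N\odot M(W))_T=\bigoplus_{S\subseteq T}N_{T-S}\otimes_{\kk} W_S .
\]
Thus $-\odot M(W)$ is exact and preserves modules of finite degree. Moreover $M(W)\odot M(W')=M(W\cdot W')$, where $W\cdot W'$ is the induction product of representations of symmetric groups.

\subsection{Bounding the local cohomology}

The \textbf{chessboard complex} $\Ch_{g,n}$ is the simplicial complex whose faces are the injections from subsets of $[g]=\{1,\dots,g\}$ to $[n]$.

\begin{thm}[{\cite{blvz}, \cite[Theorems 1.1 and 3.1]{sw}}]\label{chess}
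For $g,n\geq1$, put $\nu=\min\{g,n,\floor{(g+n+1)/3}\}-1$. Then $\widetilde\co_i(\Ch_{g,n};\zz)=0$ for $i<\nu$. If $g+n\geq3$, then $\widetilde\co_\nu(\Ch_{g,n};\zz)\neq0$.
\end{thm}

For a finite set $S$, let $P(S)$ be the free $\FI$-module $\zz\Hom_{\FI}(S,-)$, and let $\det S=\bigwedge^{|S|}\zz^S$. Define a complex $C(g)$ of induced modules by
\[
C(g)^k=\bigoplus_{B\subseteq[g],\ |B|=k}P([g]-B)\otimes\det B,\qquad
d(f\otimes\omega)=\sum_{i\notin B}f|_{[g]-B-i}\otimes i\wedge\omega .
\]
Up to signs and indexing, $C(g)_n$ is the augmented chain complex of $\Ch_{g,n}$. So $\co^k(C(g))_n\cong\widetilde\co_{g-1-k}(\Ch_{g,n})$, which vanishes for $k\geq1$ and $n$ large. Put $K(g):=\co^0(C(g))$. Theorem \ref{structure} gives $\delta(K(g))\leq g$ and
\begin{equation}\label{lc-chess}
\locoh{j}(K(g))_n\cong\widetilde\co_{g-j}(\Ch_{g,n};\zz)\qquad(j\geq2).
\end{equation}
By the same argument, $\locoh{j}$ of a direct sum of copies of $K(g)$ is the corresponding direct sum.

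\begin{proof}[Proof of \textbf{Theorem \ref{local}}]
Put $\beta(g,j)=\max\{2g-3j+4,\ g-j+1\}$, and let $2\leq j\leq g+1$. If $n>\beta(g,j)$, then $g-j<\nu$ in Theorem \ref{chess}. If $n=\beta(g,j)\geq1$, then $g-j=\nu$ and $g+n\geq3$. If $\beta(g,j)=0$, then $j=g+1$, and $\widetilde\co_{-1}(\Ch_{g,0})=\zz$. So \eqref{lc-chess} gives $h^j(K(g))=\beta(g,j)$.

It remains to prove that $\locoh{j}(V)_n=0$ whenever $\delta(V)\leq g$, $j\geq2$ and $n>\beta(g,j)$. For $j>g+1$ this holds by Theorem \ref{structure}. We use induction on $g$ and, for fixed $g\geq1$, descending induction on $j$.

Take $I^\star$ as in Theorem \ref{structure}(2). By part (3) of that theorem, we may replace $V$ by $\ker(I^1\to I^2)$. Each $x\in I^1_g$ defines a map $P([g])\to I^1$. Since $I^2$ is generated in degrees $\leq g-1$, the element $dx\in I^2_g$ is a sum of elements coming from the sets $[g]-i$. Hence the composite $P([g])\to I^2$ factors through $d\colon C(g)^0\to C(g)^1$, and so $K(g)$ is mapped into $V$. Summing over $x$ gives
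\[
\psi\colon K:=\bigoplus_xK(g)\longrightarrow V .
\]
The map $\bigoplus_xP([g])\to I^1$ is onto in degrees $\geq g$, and $P([g])/K(g)$ embeds in $C(g)^1$, which has stable degree $g-1$. Therefore $\delta(\coker\psi)\leq\delta(I^1/\im\psi)\leq g-1$. Also $\delta(\ker\psi)\leq g$. Consider the exact sequences
\begin{gather*}
\locoh{j}(K)\to\locoh{j}(\im\psi)\to\locoh{j+1}(\ker\psi),\\
\locoh{j}(\im\psi)\to\locoh{j}(V)\to\locoh{j}(\coker\psi).
\end{gather*}
Since $\beta$ increases with $g$ and decreases with $j$, the claim follows from the first paragraph and the two induction hypotheses.
\end{proof}

\subsection{The witnesses $\mathbf R(c,g)$}

Write $S^\lambda$ for the rational Specht module. The complex in the next lemma is the linear part of a pure resolution of Eisenbud--Fl{\o}ystad--Weyman \cite{efw}; see also \cite{ss}. We include a proof.

\begin{lem}\label{rectangle}
For $a,b\geq1$ there is a complex $C^0\to\dots\to C^b$ of finitely generated induced modules over $\qq$, with $C^0$ generated in degree $ab$, such that
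\begin{enumerate}
\item $\co^k(C)=0$ for $0<k<b$, and $\deg\co^b(C)=(a-1)(b+1)$;
\item $\co^0(C)$ is nonzero and vanishes in degrees $<a(b+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\sym{ab}$ acts on $C(ab)$ through $[ab]$. Put $C=C(ab)\otimes_{\zz\sym{ab}}S^{(a^b)}$. Its cohomology in positive cohomological degrees is torsion. By Pieri's rule, $C^k=M(S^{\lambda^k})$ with $\lambda^k=(a^{b-k},(a-1)^k)$ for $0\leq k\leq b$, and the other terms vanish. Also, $S^\mu$ occurs in $C^k$ if and only if
\[
\mu_1\geq\lambda^k_1\geq\mu_2\geq\lambda^k_2\geq\cdots,
\]
and then it occurs once.

Let $\mu^+$ be $\mu$ with one box added to the first row. By Church's monotonicity theorem \cite[Theorem 2.8]{church}, the submodule of $C^k$ generated by a constituent $S^\mu$ contains $S^{\mu^+}$. Suppose $\mu_1\geq a$. Then $S^\mu$ and $S^{\mu^+}$ occur in the same terms of $C$. By monotonicity, applied in the source and in the target, a differential is nonzero on one of them if and only if it is nonzero on the other. So they have the same multiplicity in $\co^k(C)$. Iterating, this multiplicity is zero for $k\geq1$.

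The constituents with $\mu_1<a$ occur only in $C^b$. They are $((a-1)^b,e)$ with $0\leq e\leq a-1$. This proves (1).

A constituent of $C^0$ with $\mu_{b+1}<a$ also occurs in $C^1$, but not in $C^2$ or $\co^1(C)$. Hence it does not occur in $\co^0(C)$. The other constituents of $C^0$ contain $(a^{b+1})$ and do not occur in $C^1$. This proves (2).
\end{proof}

\begin{prop}\label{witness}
There is a finitely generated $\mathbf R(c,g)\in\cl(c,g)$ over $\qq$ with $t_i(\mathbf R(c,g))=\rho(c,g)+i$ for all $i\geq0$.
\end{prop}

\begin{proof}
Write $\rho=\rho(c,g)$. If $\rho=c+1$, take the submodule of the constant module $\qq$ supported in degrees $>c$. This is the module $\mathbf S(c)$ of \cite[\S2.3]{bahran}, where it is shown to lie in $\cl(c,0)$ and to have $t_i=c+1+i$.

Otherwise put $a=\rho-g\geq1$, $b=\rho-c-1\geq1$ and $n=\rho-a(b+1)$. The definition of $\rho$ gives $n\geq0$. With $C$ as in Lemma \ref{rectangle}, let
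\[
V=\mathbf R(c,g):=\co^0\big(C\odot M(\qq\sym n)\big)=\co^0(C)\odot M(\qq\sym n).
\]
Then $\delta(V)\leq ab+n=g$. By Theorem \ref{structure}(3), the only nonzero local cohomology of $V$ is $\locoh{b+1}$, of degree $(a-1)(b+1)+n=c$. So $V\in\cl(c,g)$ and $r(V)=\rho$.

Since $V$ is nonzero and vanishes in degrees $<\rho$, we have $t_0(V)\geq\rho>\delta(V)$. Now \eqref{known} gives
\[
\rho\leq t_0(V)\leq t_1(V)-1\leq\reg(V)\leq\rho .
\]
Finally, $t_i(V)-i$ is weakly increasing for $i\geq1$, because $V$ is not semi-induced \cite[Theorem 21]{gan}.
\end{proof}

\subsection{The modules $L(W)$}

Let $W$ be an $\sym n$-module, and put
\[
\epsilon_n:=\prod_{i=1}^n\big(1-(2i-1\ \ 2i)\big)\in\zz\sym{2n}.
\]
For $x\in W=M(W)_n$, let $e(x)\in M(W)_{2n}$ be obtained by applying first the injection $i\mapsto2i-1$ and then $\epsilon_n$. Let $L(W)\subseteq M(W)$ be the submodule generated by all $e(x)$.

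The component of $e(x)$ at the set of odd numbers is $x$. So if $W\neq0$, then $L(W)$ is nonzero in all degrees $\geq2n$. For $\sigma\in\sym n$, the element $e(\sigma x)$ is obtained from $e(x)$ by permuting the pairs $\{2i-1,2i\}$.

\begin{lem}\label{L}
Let $W$ be an $\sym n$-module.
\begin{enumerate}
\item If $U\subseteq M(W)$ and $M(W)/U$ is a subquotient of a module generated in degrees $<n$, then $L(W)\subseteq U$.
\item $\Delta^n(M(W)/L(W))$ is torsion.
\item If $W$ is a simple module over $\kk\sym n$ for a prime field $\kk$, then every nonzero submodule of $M(W)$ contains $L(W)$ in all large degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element coming from a subset of $[2n]$ of size $<n$ is fixed by one of the $n$ commuting transpositions in $\epsilon_n$. Hence $\epsilon_n$ kills $(M(W)/U)_{2n}$, and $e(x)\in U_{2n}$ for all $x$.

(2) The module $\Delta^nM(W)$ is constant with value $W$. The projection $M(W)_{T\sqcup[n]}\to(\Delta^nM(W))_T$ takes the component at $[n]$. For $|T|\geq n$, it sends a suitable image of $e(x)$ to $x$. As $\Delta$ is right exact, $\Delta^n(M(W)/L(W))$ vanishes in degrees $\geq n$.

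(3) Let $y\in M(W)_T$ have a nonzero component at $S\subseteq T$. Adjoin to $T$ a new point $s'$ for each $s\in S$, and apply $\prod_{s\in S}(1-(s\ s'))$. This kills the components of $y$ at all other subsets. The result is the image of some $e(x)$, with $x\neq0$, under an injection. Since $x$ generates $W$, the submodule generated by $y$ contains $L(W)$ in degrees $\geq|T|+n$.
\end{proof}

\subsection{The dual complex}

\begin{prop}\label{dual}
Let $V\in\cl(c,g)$ have nonzero local cohomology, and put $r=r(V)$. There exist a bounded complex $Z$ of induced modules, a prime field $\kk$, an integer $n\leq c$ and a simple $\kk\sym n$-module $D$ such that:
\begin{enumerate}
\item $\co^k(Z)=0$ for $k<0$, and $L(D)$ embeds in $\co^0(Z)$.
\item $\co^k(Z)_m=0$ whenever $k<r-g-1$ and $m+k<r$.
\item Every integer that acts invertibly on $V$ is nonzero in $\kk$.
\end{enumerate}
\end{prop}

\begin{proof}
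For an $\FI$-module $N$ and a finite set $T$, consider the cochain complex
\[
\mathcal K^n(N)_T=\bigoplus_{S\subseteq T,\ |S|=n}N_S\otimes\det S,\qquad
d(y\otimes\omega)=\sum_{t\in T-S}(S\hookrightarrow S\cup t)_*y\otimes t\wedge\omega .
\]
Up to signs and indexing, this is the Koszul complex that computes $\FI$-homology \cite{ce}, \cite[\S2.1]{gan}. So
\[
\co^n(\mathcal K(N)_T)\cong\cofi{|T|-n}(N)_T .
\]
The complex is exact in $N$. It is contravariant in $T$: for $T'\subseteq T$, project onto the summands with $S\subseteq T'$. Write $(-)^*=\Hom_\zz(-,\qq/\zz)$. Then $\mathcal K(N)^*$ is a complex of $\FI$-modules with terms $M((N_n\otimes\sgn)^*)$.

Take $I^\star$ as in Theorem \ref{structure}(2). It is exact in degrees $>c$, so it is quasi-isomorphic to its quotient $Y^\star$ supported in degrees $\leq c$. Define
\[
Z^k:=\big(\Tot^{r-k}\mathcal K(Y^\star)\big)^*=\bigoplus_{n\leq c}M\big((Y_n^{r-k-n}\otimes\sgn)^*\big).
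\]

We first check (2). The group $\co^k(Z)_m$ is dual to $\co^{r-k}(\Tot\mathcal K(I^\star)_m)$. The row $\mathcal K(I^0)_m$ lies in total degrees $\leq m$. For $j\geq1$, the row $\mathcal K(I^j)_m$ has cohomology only in total degree $m+j$, and only if $m\leq g+1-j$. So the total cohomology vanishes in degrees $>\max\{m,g+1\}$, which gives (2).

Next, let $Z_{(n)}\subseteq Z$ be the subcomplex formed by the summands induced from degrees $\leq n$. Then
\[
\co^k\big(Z_{(n)}/Z_{(n-1)}\big)=M\big((\locoh{r-k-n}(V)_n\otimes\sgn)^*\big).
\]
By the definition of $r$, this vanishes for $k<0$. Hence $Z$ and all $Z/Z_{(n)}$ have no cohomology in negative degrees. Now let $n\leq c$ be minimal such that
\[
W:=(\locoh{r-n}(V)_n\otimes\sgn)^*\neq0 .
\]
Then $\co^0(Z_{(n-1)})=0$, so there is an exact sequence
\[
0\to\co^0(Z_{(n)})\to M(W)\to\co^1(Z_{(n-1)}).
\]
Lemma \ref{L}(1) gives $L(W)\subseteq\co^0(Z_{(n)})$. The latter embeds in $\co^0(Z)$, because $\co^{-1}(Z/Z_{(n)})=0$.

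If $W$ has an element of prime order $p$, let $\kk=\kk_p$ and choose a simple submodule $D$ of the $p$-torsion of $W$. Otherwise let $\kk=\qq$, replace $Z$ by $Z\otimes\qq$, and choose a simple $\qq\sym n$-submodule $D$ of $W\otimes\qq$. In both cases (1) and (2) hold. An integer acting invertibly on $V$ also acts invertibly on $W$, which gives (3).
\end{proof}

\section{Covers}\label{sec-covers}

In this section $\kk$ is a prime field, and representations over it are finite-dimensional. We write $\one_w$ for the trivial representation of $\sym w$.

\subsection{Definition and the obstruction}

\begin{defn}
Let $W$ be an $\kk\sym n$-module and let $u,v\geq0$. A \textbf{$(u,v)$-cover} of $W$ consists of a complex $F^0\to\dots\to F^v$ of finitely generated induced modules over $\kk$ and a map $\varphi\colon F^0\to M(W)$ such that:
\begin{enumerate}
\item $F^k$ is generated in degrees $\leq n+u-k$;
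\item $\co^k(F)$ is torsion for $k\geq1$;
\item $\varphi(\co^0(F))$ and $L(W)$ agree in all large degrees.
\end{enumerate}
\end{defn}

A $(u,v)$-cover is also a $(u',v')$-cover for $u'\geq u$ and $v'\geq v$.

\begin{prop}\label{obstruction}
In the setting of Proposition \ref{dual}, suppose that $D$ has a $(u,v)$-cover with $u<r-c$. Then $v\geq r-g-1$.
\end{prop}

\begin{proof}
Suppose $v<r-g-1$. For $0\leq k\leq v$, the module $F^k$ is induced from degrees $m\leq n+u-k<r-k$. Proposition \ref{dual}(2) and Lemma \ref{vanish}(2) give $\Hom_{\mathcal D}(F^k[-k],Z)=0$. Hence $\Hom_{\mathcal D}(F,Z)=0$.

Let $E$ be the part of $\co^0(F)$ in degrees $\geq N$, with $N$ so large that $0\neq\varphi(E)\subseteq L(D)$. The cone of $E\to F$ has torsion cohomology, so $\Hom_{\mathcal D}(E,Z)=0$ by Lemma \ref{vanish}(1). But $Z$ has no negative cohomology, so this group equals $\Hom(E,\co^0(Z))$. It contains the nonzero map $E\to L(D)\hookrightarrow\co^0(Z)$, a contradiction.
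\end{proof}

\begin{lem}\label{product}
Let $W$ be an $\kk\sym n$-module and $W'$ an $\kk\sym{n'}$-module.
\begin{enumerate}
\item $W$ has an $(n,0)$-cover.
\item If $W$ has a $(u,v)$-cover, then so does every quotient of $W$.
\item If $W$ has a $(u,v)$-cover and $W'$ has a $(u',v')$-cover, then $W\cdot W'$ has a $(u+u',v+v')$-cover.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $L(W)$ is generated in degree $2n$. Part (2) holds because $L$ preserves surjections.

For (3), let $(F,\varphi)$ and $(F',\varphi')$ be the covers. We show that $(F\odot F',\varphi\odot\varphi')$ is a cover. The conditions on length and generation degrees are clear.

Put $E=\co^0(F)$ and $E'=\co^0(F')$. Choose resolutions $Q\to E$ and $Q'\to E'$ by finitely generated induced modules, which exist by noetherianity \cite{cefn}. The cones of $Q\to F$ and $Q'\to F'$ are bounded above and have torsion cohomology. This property is preserved by $\odot$ with a bounded above complex of finitely generated induced modules. Hence both maps in
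\[
Q\odot Q'\to F\odot Q'\to F\odot F'
\]
are quasi-isomorphisms modulo torsion. So $\co^k(F\odot F')$ is torsion for $k\geq1$, and $E\odot E'\to\co^0(F\odot F')$ has torsion cokernel.

The product of a finitely generated torsion module with a finitely generated module is torsion. It follows that the image of $\co^0(F\odot F')$ in $M(W\cdot W')$ agrees in large degrees with the image of $L(W)\odot L(W')$. The latter is generated by the elements $e(x)\otimes e(x')=e(x\otimes x')$, so it equals $L(W\cdot W')$.
\end{proof}

\subsection{Trivial representations}

\begin{lem}\label{trivial}
Let $w,z\geq1$ be integers.
\begin{enumerate}
\item If $w!\neq0$ in $\kk$, then $\one_w$ has a $(0,1)$-cover.
\item In any characteristic, $\one_w$ has a $(z-1,v)$-cover with $v\leq1+2(w-1)/(z+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the divided power algebra over $\kk$, with basis $\partial^{(i)}$ in degree $i\geq0$. The space $M(\one_n)_T$ has the $n$-element subsets of $T$ as a basis. Let $\partial^{(i)}$ send a subset to the sum of its subsets with $i$ fewer elements. For fixed $d$, this makes
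\[
N:=\bigoplus_{n=0}^dM(\one_n),\qquad M(\one_n)\text{ placed in degree }d-n,
\]
a graded $\Gamma$-module in the category of $\FI$-modules.

Let $m\geq2d$. By James's kernel intersection theorem \cite[Corollary 17.18]{james}, the socle of the $\Gamma$-module $N_m$ in degree $d-n$ is the Specht module of shape $(m-n,n)$ over $\kk$. This is $L(\one_n)_m$, and its dimension is $\binom mn-\binom m{n-1}$. The graded injective hull $J$ of $N_m$ is a sum of shifts of the graded dual of $\Gamma$, indexed by a basis of the socle. Its dimension in degree $d-n$, for $0\leq n\leq d$, is therefore
\[
\sum_{i\leq n}\left(\binom mi-\binom m{i-1}\right)=\binom mn .
\]
So $N_m=J_{\geq0}$. Consequently $\Hom_\Gamma(-,N_m)$, taken with degree preserving maps, is exact on nonnegatively graded modules.

Let $q\geq1$ and $d=w+q-1$. Let $Q_\star$ be the minimal free resolution of $B=\Gamma/\Gamma_{\geq q}$, and put
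\[
F=\Hom_\Gamma(Q_\star,N),\qquad \varphi=\partial^{(q-1)}\colon F^0=M(\one_d)\to M(\one_w).
\]
A generator of $Q_k$ of degree $i\geq k$ contributes $M(\one_{d-i})$ to $F^k$, and contributes nothing if $i>d$. By the exactness above, $\co^k(F)_m=0$ for $k\geq1$ and $m\geq2d$. The element $\partial^{(q-1)}$ spans a submodule of $B$. So exactness also shows that $\varphi$ maps $\co^0(F)_m=\Hom_\Gamma(B,N_m)$ onto $L(\one_w)_m$. Thus $(F,\varphi)$ is a $(q-1,v)$-cover, where $v$ is the largest $k$ such that $Q_k$ has a generator of degree $\leq d$.

In characteristic zero take $q=1$. Then $\Gamma$ is a polynomial ring, so $v=1$, and both claims follow.

In characteristic $p$ take $q=p^e$. We have $\Gamma=\bigotimes_{i\geq0}\kk[y_i]/(y_i^p)$ with $\deg y_i=p^i$, and $\Gamma_{\geq q}=(y_i:i\geq e)$. So $Q_\star$ is the tensor product, over $i\geq e$, of the periodic complexes with differentials $y_i,\,y_i^{p-1},\,y_i,\dots$. For $k\geq1$, the $k$-th generator of the factor $i=e$ has degree $\geq q+(k-1)pq/2$, and that of a factor $i>e$ has degree $\geq kpq$. Hence all generators of $Q_k$ have degree $\geq q+(k-1)pq/2$, and
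\[
v\leq1+\frac{2(w-1)}{pq}.
\]
Choosing $q\leq z<pq$ proves (2). For (1) take $q=1$. The generators of $Q_k$ for $k\geq2$ then have degree $\geq p>w=d$, so $v\leq1$.
\end{proof}

\subsection{Representations without coinvariants}

For an $\sym n$-module $D$ and $t\leq n$, write $D_{\sym t}$ for the $\sym{n-t}$-module of coinvariants of the subgroup permuting the last $t$ letters. For $t>n$ put $D_{\sym t}=0$.

Simple modules of symmetric groups are self-dual \cite[Theorem 11.5]{james}. So if $D$ is simple and $D'$ is a simple quotient of $D_{\sym t}$, we can dualize the adjoint embedding $D\hookrightarrow D'\cdot\one_t$ to get a surjection
\begin{equation}\label{peel}
D'\cdot\one_t\twoheadrightarrow D .
\end{equation}

\begin{lem}\label{extension}
Let $B$ be an $\kk\sym{n+t}$-module with $B_{\sym{t+1}}=0$. Then every simple quotient $D$ of the $\kk\sym n$-module $B_{\sym t}$ has a $(t,0)$-cover.
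\end{lem}

\begin{proof}
For an $\sym k$-module $A$ with $k\leq n$, Frobenius reciprocity gives
\[
\Hom(M(B),M(A))=\Hom_{\sym k}(B_{\sym{n+t-k}},A).
\]
So there is a nonzero map $\varphi\colon M(B)\to M(D)$. Also, $M(B)$ has no nonzero map to an induced module generated in degrees $<n$, and hence none to a semi-induced module generated in degrees $<n$.

Let $U=\im\varphi$ and $N=U/(U\cap L(D))$. Lemma \ref{L}(2) gives $\delta(N)<n$. By Theorem \ref{structure}(2), there is a map with torsion kernel from $N$ to a semi-induced module generated in degrees $<n$. This map is zero, since $N$ is a quotient of $M(B)$. So $N$ is torsion, that is, $U\subseteq L(D)$ in large degrees. Lemma \ref{L}(3) gives the reverse inclusion. Take $F^0=M(B)$.
\end{proof}

\begin{lem}\label{no-coinv}
Let $w\geq1$, and let $D$ be a simple $\kk\sym n$-module with $D_{\sym w}=0$. Then $D$ has a $(2w-2,0)$-cover. If $w!\neq0$ in $\kk$, it has a $(w-1,0)$-cover.
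\end{lem}

\begin{proof}
If $n<w$, use Lemma \ref{product}(1). So assume $n\geq w$, which forces $w\geq2$.

Let $t<w$ be maximal with $D_{\sym t}\neq0$, and let $D'$ be a simple quotient of $D_{\sym t}$. Lemma \ref{extension} with $B=D$ gives a $(t,0)$-cover of $D'$. Lemma \ref{product}(1) gives a $(t,0)$-cover of $\one_t$. By \eqref{peel} and Lemma \ref{product}, $D$ has a $(2t,0)$-cover.

Now suppose $w!\neq0$ in $\kk$, and put $t=w-1$ and $X=\kk^t$. We use Schur--Weyl duality in arbitrary characteristic \cite[\S4]{dp}: for the algebraic group $\GL_t$, the algebra $\End_{\GL_t}(X^{\otimes n})$ is the quotient of $\kk\sym n$ by the ideal generated by the antisymmetrizer on $t+1$ letters. Define the $\kk\sym{n+t}$-module
\[
B:=\Hom_{\GL_t}\big(X^{\otimes n}\otimes\textstyle\bigwedge^tX,\ X^{\otimes(n+t)}\big)\otimes\sgn .
\]
Coinvariants for $\sym t$ and $\sym{t+1}$ are given by idempotents. So $B_{\sym{t+1}}=0$, because $\bigwedge^{t+1}X=0$, and
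\[
B_{\sym t}\cong\End_{\GL_t}(X^{\otimes n})\otimes\sgn .
\]
The antisymmetrizer on $t+1$ letters kills $D\otimes\sgn$. Hence $D$ is a quotient of $B_{\sym t}$, and Lemma \ref{extension} applies.
\end{proof}

\subsection{Simple representations}

\begin{thm}\label{covers}
Let $D$ be a simple $\kk\sym n$-module and let $\ell\geq1$.
\begin{enumerate}
\item If $\ell!\neq0$ in $\kk$, then $D$ has an $(\ell-1,\ \floor{n/\ell})$-cover.
\item In any characteristic, $D$ has an $(\ell-1,\ 2\floor{3n/\ell}^2)$-cover.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $w\geq1$. Applying \eqref{peel} with $t=w$ as long as possible, we write $D$ as a quotient of
\[
D_0\cdot\underbrace{\one_w\cdots\one_w}_{N},
\]
where $N\leq n/w$ and $D_0$ is simple with $(D_0)_{\sym w}=0$. By Lemma \ref{product}, it suffices to cover the factors.

For (1), take $w=\ell$. Then $D_0$ has an $(\ell-1,0)$-cover by Lemma \ref{no-coinv}, and each $\one_\ell$ has a $(0,1)$-cover by Lemma \ref{trivial}(1).

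For (2), take $w=\ceil{\ell/3}$, so that $3(w-1)\leq\ell-1$ and $N\leq3n/\ell$. The factor $D_0$ has a $(2w-2,0)$-cover, which suffices if $N=0$. If $N\geq1$, put $z=\ceil{w/N}$. Then $N(z-1)\leq w-1$ and $2(w-1)/(z+1)<2N$. By Lemma \ref{trivial}(2), each $\one_w$ has a $(z-1,2N)$-cover. Adding up, $D$ has a $(3(w-1),\,2N^2)$-cover.
\end{proof}

\section{Proofs of Theorems \ref{general}, \ref{exact} and Corollary \ref{ranges}}

In the proofs of the two theorems we may assume that $V$ has nonzero local cohomology. By \eqref{known}, it is enough to prove the bounds for $r=r(V)$ in place of $\reg(V)$. For Theorem \ref{general}(2), note that $(r-c)^2(r-g-1)$ is nonpositive for $r\leq g+1$ and increasing for $r>\max\{c,g+1\}$.

\begin{proof}[Proof of \textbf{Theorem \ref{general}}]
(1) Write $r=n+j$ with $\locoh{j}(V)_n\neq0$, so that $n\leq c$ and $j\leq g+1$. If $j\leq1$, then $r\leq c+1$. If $j\geq2$, Theorem \ref{local} gives $n\leq g-j+1$ or $n\leq2g-3j+4$. In the first case $r\leq g+1$. In the second,
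\[
3r=3n+3j\leq2n+2g+4\leq2c+2g+4 .
\]

(2) Take $D$ as in Proposition \ref{dual}, and apply Theorem \ref{covers}(2) with $\ell=r-c$. Proposition \ref{obstruction} gives
\[
r-g-1\leq2\floor{3n/\ell}^2\leq\frac{18c^2}{(r-c)^2}.
\]

(3) We may assume $r\geq\max\{c,g\}+2$. If $c\leq g$, then (2) gives $(r-g-1)^3\leq18c^2$. If $c>g$, then (1) forces $c\leq2g-2$, and (2) gives $(r-c)^3\leq18c^2\leq72g^2$. Since $72<5^3$, the claim follows in both cases.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{exact}}]
(1) Suppose $r>\rho$, and put $\ell=\rho+1-c$, so that $1\leq\ell\leq r-c$. In Proposition \ref{dual} we have $\ell!\neq0$ in $\kk$. Theorem \ref{covers}(1) and Proposition \ref{obstruction} give
\[
c/\ell\geq\floor{n/\ell}\geq r-g-1\geq\rho-g .
\]
Therefore
\[
(\rho+1-c)(\rho+1-g)=\ell(\rho-g)+\ell\leq c+\ell=\rho+1,
\]
which contradicts the maximality of $\rho$.

(2) Put $x=\max\{c,g\}$ and $y=\min\{c,g\}$. Since $2y\leq x+4$, Theorem \ref{general}(1) gives $r\leq x+2$. As $\rho\geq x+1$, we may assume $r=x+2$. The same bound then forces $2y\geq x+2$. Hence $(r-c)(r-g)=2(x+2-y)\leq x+2=r$, and so $r\leq\rho$.

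The last assertion is Proposition \ref{witness}.
\end{proof}

\begin{proof}[Proof of \textbf{Corollary \ref{ranges}}]
We have $t_1(V)\leq R+1$ by the definition of regularity, and then $t_0(V)\leq R$ by \eqref{known}. By \cite[Corollary 3.2]{bahran}, the map from the colimit is surjective for $N\geq t_0(V)$ and injective for $N\geq t_1(V)$. The other four entries are those of \cite[Theorem D]{bahran}.

Conversely, surjectivity for all $n$ implies $N\geq t_0(V)$, and bijectivity for all $n$ implies $N\geq t_1(V)$ \cite[Theorem 3.1]{bahran}. So sharpness follows from Proposition \ref{witness}.
\end{proof}

\end{document}
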